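\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Optimal Waring constants]{Optimal Waring constants for images of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $0$ and let $f$ be a noncommutative polynomial that takes a nonscalar value on $M_n(F)$. In the first part of the paper, we show that, for an arbitrary unital algebra $B$, each commutator in $A=M_n(B)$ is a linear combination of seven values of $f$ and a sum of four elements from $f(A)-f(A)$. For commutative $B$ the corresponding numbers are five and three. None of these four numbers can be lowered. Absolute bounds are also obtained over all infinite fields of characteristic not $2$. In the second part, we prove that $A=f(A)+g(A)$ for any two nonconstant polynomials $f$ and $g$ if $A$ is the algebra of all endomorphisms of an infinite-dimensional vector space over any field, or of all bounded operators on an infinite-dimensional complex Hilbert space.
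\end{abstract}

\maketitle

\section{Introduction}

Let $F\langle\mathcal X\rangle$ denote the free algebra over a field $F$ in the variables $X_1,X_2,\dots$. Given $f=f(X_1,\dots,X_\nu)\in F\langle\mathcal X\rangle$ and a unital $F$-algebra $A$, we write
$$f(A)=\{f(a_1,\dots,a_\nu)\mid a_i\in A\},\qquad f(A)-f(A)=\{t-t'\mid t,t'\in f(A)\}.$$
The Waring problem for $A$ asks how many values of $f$ are needed to express the elements of $A$, or at least its commutators. Following \cite{BM}, the \emph{Waring constant} $W_A$ is the least $N$ such that, for every $f$, each element of the linear span of $f(A)$ is a linear combination of $N$ elements from $f(A)$.

This line of research was started by Bre\v sar \cite{B}. Suppose that $F$ is infinite, that ${\rm char}(F)\ne2$, and that $f$ is neither an identity nor a central polynomial of $M_n(F)$. His main theorem \cite[Theorem 3.12]{B} concerns algebras $A=M_n(B)$ in which every element is a sum of $k$ commutators and a central element. It expresses each commutator in $A$ as a sum of $1936k^2+22k$ elements from $f(A)-f(A)$, which gives $7788$ for commutative $B$ in characteristic $0$. These are still the bounds recorded in the recent survey \cite{BM}. For algebras satisfying $A\cong M_2(A)$ over an algebraically closed field of characteristic $0$, Bre\v sar and Vol\v ci\v c obtained the bound $7$ \cite[Theorem 3.10]{BV}.

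More is known for $A=M_n(\mathbb C)$. Bre\v sar and \v Semrl \cite{BS1} proved that two elements from $f(A)-f(A)$ suffice for every traceless matrix, that two values of $f$ do not always suffice, and that $W_A\le5$. They asked whether three values always suffice for traceless matrices \cite[Question 4.4]{BS1}. When $n$ is large compared with the degree of $f$, three values \cite{BS2} and in fact two values \cite{BV} are enough, and Vitas \cite{V} has shown that one is enough if $f$ is also multilinear. In the present paper no relation between $n$ and the degree of $f$ is assumed.

In Section \ref{s2}, we remove the hypothesis on $B$ from Bre\v sar's theorem and replace $1936k^2+22k$ by $7$ (by $5$ if $n\ge5$) and $7788$ by $3$ (Theorem \ref{t1} and Corollary \ref{ccomm}). Over an algebraically closed field of characteristic $0$ we obtain the following numbers for commutators in $A=M_n(B)$ (Theorem \ref{t2}).
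$$
\begin{array}{l|ccc}
 & B=F & B\text{ commutative} & B\text{ arbitrary}\\ \hline
\text{values of $f$ in a linear combination} & 4&5&7\\
\text{summands from $f(A)-f(A)$} & 2&3&4
\end{array}
$$
The upper bounds in the first column are those of \cite{BS1}. We also show that $W_{M_n(F)}\le4$ (Corollary \ref{cW}) and lower the bound of \cite{BV} from $7$ to $3$ (Corollary \ref{cBV}).

Section \ref{s3} shows that every entry of the table is the smallest one valid for all $n$ and $f$ (Theorem \ref{tlow}). In particular, the question of Bre\v sar and \v Semrl has a negative answer, and $W_{M_n(\mathbb C)}=4$ for $n=10,14,18,\dots$.

Section \ref{s4} treats the algebras $\End_F(V)$ and $B(H)$ with $V$ and $H$ infinite-dimensional. The best previous estimates of their Waring constants are $14$, for $F$ algebraically closed of characteristic $0$ \cite[Corollary 3.11]{BV}, and $8$ \cite[Theorem 4.2]{BS1}, respectively; see \cite[Section 4.1]{BM}. We prove that both algebras satisfy $A=f(A)+g(A)$ for all nonconstant $f$ and $g$, with no restriction on $F$ (Theorems \ref{tend} and \ref{tH}). Both constants are therefore equal to $2$. Taken together, our results determine all five numbers asked for in \cite[Question 3.25]{B}.

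Several of our tools come from earlier work. The generic division algebra, $2$-central polynomials, and the splitting of a matrix into two triangular matrices with prescribed diagonals were used for this problem in \cite{BS1,BS2,BV}. The proof of Theorem \ref{tend} rests on a variant of a theorem of Shitov \cite{Sh}. The main new ingredients are a lemma that lets a single conjugacy class in $M_d(B)$ absorb $\binom d2$ commutators of $B$, a second-order obstruction for the lower bounds, and, for $B(H)$, a way of distributing eigenvalues among infinitely many matrix values of $f$.

\section{On commutators in $M_n(B)$}\label{s2}

The first two subsections contain three lemmas. The theorems are derived from them in the third.

\subsection{Two special matrices}\label{sgen}
We need some standard facts on generic matrices \cite[Section 3.2]{Row}. Let $F$ be infinite, let $\xi=(\xi_1,\dots,\xi_\nu)$, $\nu\ge2$, be a tuple of generic $n\times n$ matrices, and let $\Phi$ be the field of rational functions in their entries. The algebra generated by the $\xi_i$ is a domain. Its ring of central quotients $D\subseteq M_n(\Phi)$ is a division algebra of degree $n$ over its center $Z=D\cap\Phi$, and multiplication gives an isomorphism $D\otimes_Z\Phi\cong M_n(\Phi)$.

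The following lemma is a routine consequence; for prime $n$, compare \cite[Lemma 2.6]{BV}.

\begin{lemma}\label{lgen}
Let $F$ be infinite, let $n\ge2$, and let $f$ be neither an identity nor a central polynomial of $M_n(F)$. Then there are a divisor $d\ge2$ of $n$ and a companion matrix $c\in M_d(F)$ such that $t=\diag(c,\dots,c)$ lies in $f(M_n(F))$. If ${\rm char}(F)=0$, we may require that the characteristic polynomial of $c$ has no multiple roots. If $f$ has a value with nonzero trace, we may require in addition that $\tr(t)\ne0$.
\end{lemma}

\begin{proof}
The element $y=f(\xi)\in D$ is not central. Hence its minimal polynomial $p$ over $Z$ is irreducible of degree $d\ge2$, and $d$ divides $n$ because $Z[y]$ is a subfield of $D$. Since $D$ has dimension $n^2/d$ over $Z[y]$, the algebra $M_n(\Phi)$ is a free left module of rank $n^2/d$ over $\Phi[y]\cong\Phi[X]/(p)$. This module is also the direct sum of $n$ copies of $\Phi^n$. By the Krull--Schmidt theorem, $\Phi^n$ is free of rank $n/d$. Thus, for some $h\in GL_n(\Phi)$, the matrix $hyh^{-1}$ is a direct sum of copies of the companion matrix of $p$.

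Now specialize $\xi$ to a point of $M_n(F)^\nu$ at which the entries of $h$ and $h^{-1}$ are defined. Under the respective additional assumptions, the discriminant of $p$ and $\tr(y)$ are nonzero rational functions, and we choose a point at which they do not vanish.
\end{proof}

We call a matrix over $F$ \emph{regular diagonal} if it is diagonal with distinct diagonal entries. The image of $f$ need not contain such a matrix, but the set of differences does.

\begin{lemma}\label{lreg}
Under the assumptions of Lemma \ref{lgen}, suppose that ${\rm char}(F)\ne2$. Then $f(M_n(F))-f(M_n(F))$ contains a regular diagonal matrix.
\end{lemma}

\begin{proof}
Let $c$ and $t$ be as in Lemma \ref{lgen}, with $c$ equal to $\sum_i e_{i+1,i}$ plus an upper triangular matrix. For $u=1+\sum_i s_ie_{i,i+1}$, the matrix $ucu^{-1}-c=[u,c]u^{-1}$ is upper triangular with diagonal $\sum_i s_i(e_{ii}-e_{i+1,i+1})$. Applying this to each block of $t$, we find upper triangular matrices in $f(M_n(F))-f(M_n(F))$ whose diagonals are subject only to the condition that the entries in each block have sum $0$.

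In the vector space of these diagonals, the equality of two given entries defines a proper subspace (for $d=2$ this uses ${\rm char}(F)\ne2$). As $F$ is infinite, one of our triangular matrices has distinct diagonal entries. It is similar to its diagonal, and the set of differences is invariant under conjugation.
\end{proof}

\subsection{A lemma on sums of conjugacy classes}
Let $B$ be a unital $F$-algebra. For $x\in M_d(B)$, we write $\tr(x)\in B$ for the sum of the diagonal entries and $O(x)$ for the set of conjugates of $x$ by invertible elements of $M_d(B)$. Note that
\begin{equation}\label{etr}
\tr([x,y])=\sum_{i,j=1}^d[x_{ij},y_{ji}]
\end{equation}
is a sum of $d^2$ commutators in $B$.

If $\delta=\diag(\lambda_1,\dots,\lambda_d)\in M_d(F)$ is regular diagonal and $w\in M_d(B)$ is strictly upper triangular, then $\delta+w\in O(\delta)$. Indeed, for an upper unitriangular $u$ the equation $(\delta+w)u=u\delta$ reads $(\lambda_j-\lambda_i)u_{ij}=\sum_{i<l\le j}w_{il}u_{lj}$, and is solved by induction on $j-i$. The same holds for strictly lower triangular $w$.

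For $N\ge3$ and $d\ge2$, put
$$\ell(N,d)=(N-2)\binom d2-(d-1).$$
This number increases with $N$, and $\ell(3,d)\ge0$, $\ell(4,d)\ge1$, $\ell(5,d)\ge2$. Moreover,
\begin{equation}\label{ell}
\ell(N,d)\ge d^2\quad\text{if $N\ge7$, or $N\ge6$ and $d\ge3$, or $N\ge5$ and $d\ge5$.}
\end{equation}

\begin{lemma}\label{lsum}
Let $B$ be a unital $F$-algebra, let $d\ge2$ and $N\ge3$, and let $\delta_1,\dots,\delta_N\in M_d(F)$ be regular diagonal. If $x\in M_d(B)$ is such that $\tr(x)-\sum_r\tr(\delta_r)$ is a sum of $\ell(N,d)$ commutators in $B$, then
$$x\in O(\delta_1)+\dots+O(\delta_N).$$
\end{lemma}

\begin{proof}
We claim that for any regular diagonal $\delta$ and any $a_{ij},b_{ij}\in B$, $i<j$, the class $O(\delta)$ contains a matrix with diagonal
\begin{equation}\label{ediag}
\delta+\sum_{i<j}\big(a_{ij}b_{ij}\,e_{jj}-b_{ij}a_{ij}\,e_{ii}\big).
\end{equation}
Let $u$ be the lower unitriangular matrix with $u_{ji}=a_{ij}$, and set $p_{ij}=b_{ij}$ for $i<j$. Since
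$$(pu)_{ij}=p_{ij}+\sum_{l>j}p_{il}u_{lj},$$
we can choose the remaining entries $p_{ii},p_{i,i-1},\dots,p_{i1}$ of each row of $p$, in this order, so that $pu$ is upper triangular with diagonal $\delta$. Then $up=u(pu)u^{-1}$ lies in $O(\delta)$, and the diagonal of $up=pu+[u,p]$ is \eqref{ediag}. This proves the claim.

Apply the claim to $\delta_3,\dots,\delta_N$. We have $(N-2)\binom d2$ pairs $(a,b)$ at our disposal, and each contributes $[a,b]$ to the total trace. Reserve the $d-1$ pairs that belong to $\delta_3$ and have indices $(i,i+1)$. Choose the other $\ell(N,d)$ pairs so that their commutators add up to $\tr(x)-\sum_r\tr(\delta_r)$. In the reserved pairs take $a=1$. Their contribution $\sum_i b_{i,i+1}(e_{i+1,i+1}-e_{ii})$ is then an arbitrary diagonal matrix of trace $0$.

We can therefore find $y_r\in O(\delta_r)$, $r\ge3$, such that $x-y_3-\dots-y_N$ has diagonal $\delta_1+\delta_2$. This matrix is the sum of an upper triangular matrix with diagonal $\delta_1$ and a lower triangular matrix with diagonal $\delta_2$, so it lies in $O(\delta_1)+O(\delta_2)$.
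\end{proof}

\subsection{Main theorems and their consequences}
Our first theorem has the same assumptions on $F$ and $f$ as \cite[Theorem 3.12]{B}, and none on $B$.

\begin{theorem}\label{t1}
Let $F$ be an infinite field with ${\rm char}(F)\ne2$, let $n\ge2$, and let $f\in F\langle\mathcal X\rangle$ be neither an identity nor a central polynomial of $M_n(F)$. Let $B$ be any unital $F$-algebra and let $A=M_n(B)$.
\begin{enumerate}
\item[{\rm(a)}] Every matrix in $A$ with trace $0$ is a sum of three elements from $f(A)-f(A)$.
\item[{\rm(b)}] Every commutator in $A$ is a sum of seven elements from $f(A)-f(A)$. Six elements suffice if $n\ge3$, and five if $n\ge5$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lreg}, $f(A)-f(A)$ contains a regular diagonal matrix $\delta\in M_n(F)$, and hence all of $O(\delta)$. Apply Lemma \ref{lsum} with $d=n$ and all $\delta_r=\delta$. For (a) take $N=3$, and for (b) use \eqref{etr} and \eqref{ell}.
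\end{proof}

\begin{corollary}\label{ccomm}
Let $F$, $n$, and $f$ be as in Theorem \ref{t1}, and let $C$ be a commutative unital $F$-algebra. Then every commutator in $A=M_n(C)$ is a sum of three elements from $f(A)-f(A)$.
\end{corollary}

When the matrix $t$ of Lemma \ref{lgen} is diagonalizable, we can work with single values of $f$ instead of differences.

\begin{theorem}\label{t2}
Let $F$ be an algebraically closed field of characteristic $0$, let $n\ge2$, and let $f\in F\langle\mathcal X\rangle$ be neither an identity nor a central polynomial of $M_n(F)$. Let $B$ be a unital $F$-algebra, let $A=M_n(B)$, and let $\alpha_1,\dots,\alpha_N\in F$ be nonzero with sum $0$. Then every commutator in $A$ lies in
$$\alpha_1f(A)+\dots+\alpha_Nf(A)$$
in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $N\ge4$ and $B=F$.
\item[{\rm(b)}] $N\ge5$ and $B$ is commutative.
\item[{\rm(c)}] $N\ge7$, or $N\ge6$ and $n$ is odd.
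\end{enumerate}
In particular, every commutator in $A$ is a sum of four elements from $f(A)-f(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lgen}, $n=dm$ with $d\ge2$, and $f(M_n(F))$ contains a matrix $t=\diag(\lambda_11_m,\dots,\lambda_d1_m)$ with distinct $\lambda_i$. Identify $A$ with $M_d(B')$, where $B'=M_m(B)$. Then $t$ becomes a regular diagonal matrix $\delta\in M_d(F)$, and $O(\alpha_r\delta)\subseteq\alpha_rf(A)$. Let $x\in A$ be a commutator and let $w\in B'$ be its trace as an element of $M_d(B')$. By Lemma \ref{lsum}, it is enough to write $w$ as a sum of $\ell(N,d)$ commutators in $B'$.

In case (c) this follows from \eqref{etr} and \eqref{ell}, since $d\ge3$ for odd $n$. In cases (a) and (b), $w$ is a traceless matrix in $M_m(B)$. It is thus a commutator if $B=F$ \cite{AM}, and a sum of two commutators if $B$ is commutative \cite[Theorem 15]{M}. For the last assertion, take $N=8$ and $\alpha_r=(-1)^r$.
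\end{proof}

\begin{corollary}\label{cW}
Let $F$, $n$, and $f$ be as in Theorem \ref{t2}. If $f(M_n(F))$ contains a matrix with nonzero trace, then every matrix in $M_n(F)$ is a linear combination of four matrices from $f(M_n(F))$. Consequently, $W_{M_n(F)}\le4$.
\end{corollary}

\begin{proof}
In the preceding proof we may assume that $\tr(t)\ne0$. Given $x\in M_n(F)$, choose nonzero $\alpha_1,\dots,\alpha_4$ such that $x-(\sum_r\alpha_r)t$ is traceless. The sum of its diagonal $m\times m$ blocks is then a commutator in $M_m(F)$, so Lemma \ref{lsum} applies with $\delta_r=\alpha_r\delta$. For the last assertion, polynomials with only scalar values are trivial, and the remaining ones with only traceless values are covered by Theorem \ref{t2}\,(a).
\end{proof}

\begin{corollary}\label{cBV}
Let $F$ be algebraically closed of characteristic $0$, let $A$ be a unital $F$-algebra with $A\cong M_2(A)$, and let $f$ be nonconstant. Then every commutator in $A$ is a linear combination of five elements from $f(A)$, and a sum of three elements from $f(A)-f(A)$.
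\end{corollary}

\begin{proof}
For all large $d$, $f(M_d(F))$ contains a matrix with $d$ distinct eigenvalues \cite[Theorem 2.8]{BV}, and hence a regular diagonal matrix $\delta$. Take $d\ge8$ to be a large power of $2$, so that $A\cong M_d(A)$. Apply Lemma \ref{lsum}, together with \eqref{etr} and \eqref{ell}, to the matrices $\delta,\delta,\delta,\delta,-4\delta$, and then to three copies each of $\delta$ and $-\delta$.
\end{proof}

\section{On the sharpness of the bounds}\label{s3}

This section is devoted to the proof of the following theorem. After some preparation, each of its parts is proved in a separate subsection.

\begin{theorem}\label{tlow}
Let ${\rm char}(F)=0$ and let $n=2m$ with $m$ odd. In each of the following cases there exist a polynomial $f$, which is neither an identity nor a central polynomial of $M_n(F)$, and a commutator in $A=M_n(B)$ that is not a linear combination of $N$ elements from $f(A)$:
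\begin{enumerate}
\item[{\rm(a)}] $N=3$, $m\ge5$, and $B=F$. Here $f$ can be chosen to have a value with nonzero trace.
\item[{\rm(b)}] $N=4$, $m\ge17$, and $B$ is a suitable finite-dimensional commutative unital algebra.
\item[{\rm(c)}] $N=6$, $m\ge13$, and $B$ is a suitable finite-dimensional unital algebra.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}
As $m$ is odd, the primary decomposition of the division algebra $D$ from Subsection \ref{sgen} has a quaternion factor. Hence $D$ contains a noncentral element with central square. Clearing a central denominator, we obtain a polynomial $g$ such that $g(\xi)\notin Z$ and $0\ne g(\xi)^2\in Z$. The characteristic polynomial of $g(\xi)$ is a power of $X^2-g(\xi)^2$, so $\tr(g(\xi))=0$. By specialization, for any commutative unital $F$-algebra $C$, every $C$-multiple $y$ of a value of $g$ on $M_n(C)$ satisfies
\begin{equation}\label{e2c}
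y^2\in C1\quad\text{and}\quad\tr(y)=0.
\end{equation}
If $y_1$ and $y_2$ satisfy \eqref{e2c}, then
\begin{equation}\label{eodd}
\tr\big((y_1+y_2)^k\big)=0\quad\text{for all odd }k.
\end{equation}
This follows by induction, since a cyclic word of odd length at least $3$ in two letters has two equal adjacent letters.

We fix $g$. All examples below are constructed over $F$, and a linear combination of values remains one after extending scalars. When verifying the examples, we therefore assume that $F$ is algebraically closed.

Write $M=M_n(F)$. In parts (b) and (c) we will meet traceless matrices $u_1,\dots,u_r\in M$, $r\ge1$, whose squares are nonzero scalars and whose sum is $0$. Each of them is similar to a multiple of $\diag(1_m,-1_m)$. We attach to them the spaces
\begin{align*}
E&=\{a\in M\mid [a,u_i]=0\text{ for all }i\},\qquad e=\dim E,\\
P&=\{a\in E\mid \tr(au_i)=0\text{ for all }i\},\\
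T&=T_1\times\dots\times T_r,\quad\text{where } T_i=\{\eta\in M\mid \eta u_i=-u_i\eta\},\\
K&=\{\eta\in T\mid \eta_1+\dots+\eta_r=0\},\\
K_0&=\{([b,u_1],\dots,[b,u_r])\mid b\in M\},
\end{align*}
and, for $a\in E$, the bilinear form
$$\gamma_a(\eta,\theta)=-\frac12\sum_{i=1}^r\tr(au_i^{-1}\eta_i\theta_i)\qquad(\eta,\theta\in T).$$
The next lemma is a dimension count of the kind familiar from the study of matrices in prescribed conjugacy classes with sum zero (cf.\ \cite{CB}).

\begin{lemma}\label{lK}
With the above notation, the following hold.
\begin{enumerate}
\item[{\rm(a)}] $K_0\subseteq K$ and $\dim K/K_0=\frac{r-4}2n^2+2e$.
\item[{\rm(b)}] If $a\in E$, $\eta=([b,u_i])_i\in K_0$, $\theta\in T$, and $\Theta=\sum_i\theta_i$, then $\gamma_a(\eta,\theta)=\tr(ab\Theta)$ and $\gamma_a(\theta,\eta)=-\tr(a\Theta b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $T_i=[M,u_i]$ has dimension $n^2/2$ and is the orthogonal complement of the centralizer of $u_i$ with respect to the trace form. Hence $\sum_iT_i=E^\perp$ and $\dim K=rn^2/2-(n^2-e)$. Since $\sum_iu_i=0$, we have $K_0\subseteq K$, and clearly $\dim K_0=n^2-e$.

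(b) As $u_i$ commutes with $a$ and anticommutes with $\theta_i$,
$$\tr(au_i^{-1}[b,u_i]\theta_i)=-2\tr(ab\theta_i),\qquad \tr(au_i^{-1}\theta_i[b,u_i])=2\tr(a\theta_ib).$$
Now sum over $i$.
\end{proof}

\subsection{Matrices over a field}
The argument here adapts one that is known for sums of three square-zero matrices \cite{WW}.

\begin{proof}[Proof of Theorem \ref{tlow}\,{\rm(a)}]
Let $f=g+g^2$. Then $f(\xi)$ is not central and has nonzero trace. The matrix $x=1-ne_{11}$ is traceless and hence a commutator. Suppose it is a linear combination of three values of $f$. Then $x=y_1+y_2+y_3+\lambda1$, where the $y_i$ satisfy \eqref{e2c}, and taking traces gives $\lambda=0$. By \eqref{eodd} and Newton's identities, $s=x-y_3=y_1+y_2$ has the same characteristic polynomial as $-s$.

Write $y_3^2=\mu^21$. The matrix $(s-1)^2-\mu^21=(y_3+ne_{11})^2-y_3^2$ has rank at most $2$. Thus, counting multiplicities, at most two eigenvalues of $s$ lie outside $S=\{1+\mu,1-\mu\}$, and so at most two lie outside $-S$. Since $n>4$, the sets $S$ and $-S$ meet. This forces $\mu=\pm1$ and $S=\{0,2\}$.

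Now $\ker(y_3+1)$ has dimension $m$, and $s$ acts as multiplication by $2$ on its intersection with $\ker e_{11}$. Hence $2\notin-S$ is an eigenvalue of $s$ of multiplicity at least $m-1>2$, a contradiction.
\end{proof}

\subsection{Matrices over a commutative algebra}
We need two facts from linear algebra.

\begin{lemma}\label{lPQ}
Let $P_1,P_2$ be subspaces of $M$ with $[P_1,P_2]=\{0\}$, each containing $1$ and a nonscalar matrix. Then $\dim P_1+\dim P_2\le n^2-n+2$.
\end{lemma}

\begin{proof}
In a generic basis, a given nonscalar matrix has no zero entry off the diagonal. We may thus assume that both $P_1$ and $P_2$ contain a matrix with this property. Then each of them meets the space $\Delta$ of diagonal matrices only in $F1$. If $\delta$ is regular diagonal, the space $[P_1,\delta]$ has dimension $\dim P_1-1$. It is orthogonal, with respect to the trace form, to the space $P_2+\Delta$ of dimension $\dim P_2+n-1$.
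\end{proof}

\begin{lemma}\label{lcl}
Let $m\ge17$, and let $U\subseteq M$ be a space of dimension at most $3$ that consists of traceless matrices with scalar squares and contains an invertible matrix. Then the centralizer $U'$ of $U$ has dimension at least $5$.
\end{lemma}

\begin{proof}
After a change of basis and orthogonalization, $U$ is spanned by matrices
$$u=\begin{bmatrix}1_m&0\\0&-1_m\end{bmatrix},\qquad s=\begin{bmatrix}0&p\\q&0\end{bmatrix},\qquad s'=\begin{bmatrix}0&p'\\q'&0\end{bmatrix},$$
where $s$ and $s'$ may be zero. Then $U'$ consists of all $\diag(a_1,a_2)$ such that
\begin{equation}\label{e4}
a_2q=qa_1,\quad a_2q'=q'a_1,\quad a_1p=pa_2,\quad a_1p'=p'a_2.
\end{equation}
The solution space of the first two equations has dimension at least $m$. For invertible $q$ this holds because it is isomorphic to the centralizer of $q^{-1}q'$, and the general case follows from the semicontinuity of rank.

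Suppose that the span of $s$ and $s'$ contains a matrix with nonzero square, which we may take to be $s$. Then $p=\beta q^{-1}$ for some $\beta\in F$. As $ss'+s's$ is a scalar $\mu$, we also have $p'=\mu q^{-1}-\beta q^{-1}q'q^{-1}$. The last two equations in \eqref{e4} thus follow from the first two, and $\dim U'\ge m$.

In the remaining case, $s^2=s'^2=ss'+s's=0$. Put $V=F^n$, $R=sV+s'V$, and $S=\ker s\cap\ker s'$. If $Y$ is a complement of $R$, then $V=Y+sY+s'Y+ss'Y$. Hence $\dim V/R\ge n/4>8$. The same argument for the transposed matrices gives $\dim S>8$. Denote the eigenspaces of $u$ by the subscripts $\pm$. Every linear map $V/R\to S$ commuting with $u$ defines an element of $U'$, so
$$\dim U'\ge\dim(V/R)_+\dim S_++\dim(V/R)_-\dim S_-.$$
Assume that $\dim U'\le4$. By symmetry, we may suppose that $\dim(V/R)_+\ge5$. Then $S_+=\{0\}$, so $\dim S_->8$, and so $(V/R)_-=\{0\}$. Thus $V_-=sV_++s'V_+$ and $ss'V_+\subseteq S_+=\{0\}$. It follows that $s$ and $s'$ vanish on $V_-$, that is, $p=p'=0$. But then $\dim U'\ge m$ by \eqref{e4}, a contradiction.
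\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}\,{\rm(b)}]
Let $W=M\times M$, with elements written as $v=(v_1,v_2)$. Let $B$ be the algebra of polynomial functions on $W$ modulo the terms of degree at least $3$, and let $I$ be its maximal ideal. The two projections $W\to M$ are elements of $A=M_n(B)$. Their commutator is the element $z\in M_n(I^2)$ given by $z(v)=[v_1,v_2]$.

Let $f=g^7$. Since $I^3=0$, each value of $f$ on $A$ is either zero or invertible, and it satisfies \eqref{e2c}. Suppose that $z=y_1+\dots+y_4$, where the $y_i$ are scalar multiples of values of $f$. Let $y_1,\dots,y_r$ be the nonzero terms, and let $u_i$ be the constant term of $y_i$. Then $\sum_iu_i=0$, and we use the notation attached to $u_1,\dots,u_r$. Their span $U$ has dimension at most $3$.

Let $s=y_i+y_j$ with $i\ne j$. Then $z-s$ is the sum of the other two terms, so \eqref{eodd} gives
$$0=\tr(s^3)+\tr((z-s)^3)=3\tr\big((u_i+u_j)^2z\big).$$
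Thus $(u_i+u_j)^2$ is orthogonal to all commutators in $M$ and is therefore scalar. Hence every matrix in $U$ has a scalar square, and $e\ge5$ by Lemma \ref{lcl}. As $\dim P\ge e-3$, the space $P$ contains a nonscalar matrix. It also contains $1$.

Choose $\rho_i\in1+I$ with $y_i^2=\rho_i^2u_i^2$, and write $\rho_i^{-1}y_i=u_i+\eta_i+\varphi_i$ with $\eta_i$ linear and $\varphi_i$ quadratic. The square of this element is $u_i^2$, so
$$\eta_i(v)\in T_i\quad\text{and}\quad u_i\varphi_i(v)+\varphi_i(v)u_i+\eta_i(v)^2=0.$$
Put $Lv=(\eta_1(v),\dots,\eta_r(v))$. As $z$ has no linear part, $L$ maps $W$ into
$$\widetilde K=\{\theta\in T\mid\theta_1+\dots+\theta_r\in U\},$$
and $\dim\widetilde K/K_0\le2e+3$ by Lemma \ref{lK}\,(a).

Let $a\in P$. Then $\tr(au_i)=\tr(a\eta_i)=0$, whence
$$\tr(ay_i)=\rho_i\tr(a\varphi_i)=\tr(a\varphi_i)=-\tfrac12\tr(au_i^{-1}\eta_i^2).$$
Summing over $i$ gives $\tr(a[v_1,v_2])=\gamma_a(Lv,Lv)$, and polarization yields
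$$\tr([a,v_1]w_2)-\tr([a,v_2]w_1)=\gamma_a(Lv,Lw)+\gamma_a(Lw,Lv)\qquad(v,w\in W).$$
If $Lv\in K_0$, the right-hand side vanishes by Lemma \ref{lK}\,(b), because $a$ commutes with $U$. In that case $v_1$ and $v_2$ belong to the centralizer $Q$ of $P$. Since $L^{-1}(K_0)$ has codimension at most $2e+3$ in $W$, we obtain $2(n^2-\dim Q)\le2e+3$. Consequently,
$$\dim P+\dim Q\ge(e-3)+(n^2-e-1)=n^2-4.$$
As $Q$ contains $1$ and $u_1$, this contradicts Lemma \ref{lPQ}.
\end{proof}

\subsection{Matrices over an arbitrary algebra}
For a finite-dimensional vector space $W$, let
$$B_W=F\oplus W^*\oplus(W^*\otimes W^*)$$
be the tensor algebra of $W^*$ truncated above degree $2$, and let $I$ be its maximal ideal. Then $I^3=0$, the ideal $I^2$ is central, and $B_W/I^2$ is commutative. An element of $M_n(B_W)$ has the form $u+\eta+\varphi$, where $u\in M$, $\eta\colon W\to M$ is linear, and $\varphi\colon W\times W\to M$ is bilinear. Linear parts multiply by the rule $(\eta\theta)(v,w)=\eta(v)\theta(w)$. Restriction to a subspace $W_0$ is a homomorphism $B_W\to B_{W_0}$.

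The square of a value of $g$ on $M_n(B_W)$ need not be central. The next lemma corrects this at the cost of passing to a subspace of small codimension.

\begin{lemma}\label{lf}
There is a polynomial $f$, neither an identity nor a central polynomial of $M$, with the following property. For every $W$ and every $y\in f(M_n(B_W))$, there is a subspace $W_0$ of codimension at most $2$ such that the restriction of $y$ to $W_0$ either is zero, or has a traceless constant term and has its square in $(F^\times+I^2)1$.
\end{lemma}

\begin{proof}
Every $Z$-linear endomorphism of the central simple algebra $D$ has the form $y\mapsto\sum_ja_jyb_j$. Apply this to $y\mapsto\frac1n\tr(y)$, extend scalars to $\Phi$, and clear central denominators. We obtain polynomials $a_j,b_j$ such that $c=\sum_ja_jb_j$ is a central polynomial of $M$ and
\begin{equation}\label{etau}
\sum_ja_j(\xi)\,y\,b_j(\xi)=\tfrac1n\tr(y)\,c(\xi)\qquad(y\in M_n(\Phi)).
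\end{equation}
For a polynomial $h$, write $\tau(h)=\sum_ja_jhb_j$, and set
$$h_1=\tau(g^2),\quad h_2=3\tau(g^2)-g^2c,\quad h_3=3\tau(c)-2c^2,\quad f=gh_1h_2h_3^2.$$
On $M$ we have $f=2g^5c^6$. Thus $f$ is neither an identity nor a central polynomial of $M$, and its values on $M$ are traceless.

Evaluate all these polynomials at a tuple from $M_n(B_W)$, keeping the same letters for their values. Modulo $M_n(I^2)$, both $g^2$ and $c$ are scalar matrices, so their linear parts are given by two linear forms on $W$. Let $W_0$ be the intersection of their kernels. After restriction to $W_0$,
$$g^2=\kappa+G,\qquad c=\lambda+G',\qquad\text{where }\kappa,\lambda\in F\text{ and }G,G'\in M_n(I^2).$$
By \eqref{etau} and $I^3=0$, the matrices $\sum_ja_jGb_j$ and $\sum_ja_jG'b_j$ lie in $I^2\cdot1$. Hence, modulo $I^2\cdot1$,
$$h_1\equiv\kappa(\lambda+G'),\qquad h_2\equiv2\kappa(\lambda+G')-\lambda G,\qquad h_3\equiv\lambda(\lambda-G').$$
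If $\kappa\lambda=0$, then $h_1,h_2\in M_n(I^2)$ and so $f=0$. Otherwise $G'$ cancels in the product $h_1h_2h_3^2$, and
$$f=\zeta g\Big(1-\frac G{2\kappa}\Big)\quad\text{for some }\zeta\in F^\times+I^2.$$
Since $g$ commutes with $G=g^2-\kappa$, we get $f^2=\zeta^2(\kappa+G)(1-G/\kappa)=\zeta^2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}\,{\rm(c)}]
Let $f$ be as in Lemma \ref{lf}, let $W=M\times M$, and let $B=B_W$. The commutator $z$ of the two projections $W\to M$ is now the bilinear map
$$z(v,w)=v_1w_2-v_2w_1.$$
Suppose that $z$ is a linear combination of six values of $f$. Restrict to the intersection $W_0$ of the six subspaces given by Lemma \ref{lf}, which has codimension at most $12$. The form $\tr(z)$ is nondegenerate on $W$, so its rank on $W_0$ is at least $2n^2-24>0$. Discarding zero terms, we have on $W_0$
$$z=y_1+\dots+y_r,\qquad 1\le r\le6,\qquad y_i=u_i+\eta_i+\varphi_i,$$
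with $\tr(u_i)=0$ and $y_i^2\in(F^\times+I^2)1$. In particular $\sum_iu_i=0$ and $\sum_i\eta_i=0$. We again use the notation attached to $u_1,\dots,u_r$.

The condition on $y_i^2$ shows that $\eta_i(v)\in T_i$ and
$$u_i\varphi_i(v,w)+\varphi_i(v,w)u_i+\eta_i(v)\eta_i(w)\in F1.$$
Thus $Lv=(\eta_1(v),\dots,\eta_r(v))$ defines a linear map $L\colon W_0\to K$. Multiply the last relation by $au_i^{-1}$ with $a\in P$, take traces, and sum over $i$. Since $u_i^{-1}$ is a multiple of $u_i$, the scalar terms disappear and we obtain
\begin{equation}\label{ez}
\tr(az(v,w))=\gamma_a(Lv,Lw)\qquad(a\in P,\ v,w\in W_0).
\end{equation}

First take $a=1$. By Lemma \ref{lK}, the form $\gamma_1$ has rank at most $n^2+2e$ on $K$. Therefore $2n^2-24\le n^2+2e$, that is, $e\ge2m^2-12$. Choose a basis in which $u_1$ is a multiple of $u=\diag(1_m,-1_m)$. Then $E$ has codimension at most $12<m$ in the algebra of block diagonal matrices. Commuting with a matrix that has a nonzero off-diagonal block, or a nonscalar diagonal block, imposes at least $m$ independent conditions on this algebra. As the $u_i$ are traceless, it follows that all of them are multiples of $u$. Hence each $\eta_i(v)$ has zero diagonal blocks.

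Let $W_1$ be the space of all $v\in W_0$ for which the upper-right block of every $\eta_i(v)$ is zero. Since $\sum_i\eta_i=0$ and $r\le6$,
$$\dim W_1\ge(8m^2-12)-5m^2=3m^2-12.$$
Choose an invertible traceless $b\in M_m(F)$. Then $a=\diag(b,0)$ and $a'=\diag(0,b)$ lie in $P$, and $a\eta_i(v)=\eta_i(v)a'=0$ for $v\in W_1$. By \eqref{ez}, for $v\in W_1$ the linear forms
\begin{align*}
w&\mapsto\tr(az(v,w))=\tr(av_1w_2)-\tr(av_2w_1),\\
w&\mapsto\tr(a'z(w,v))=\tr(v_2a'w_1)-\tr(v_1a'w_2)
\end{align*}
vanish on $W_0$. They depend linearly on $v$, and the annihilator of $W_0$ has dimension at most $12$. Hence both vanish on all of $W$ for $v$ in a subspace of $W_1$ of codimension at most $24$. For such $v$ we have $av_j=v_ja'=0$, $j=1,2$, so only the lower-left blocks of $v_1$ and $v_2$ can be nonzero. Thus $3m^2-36\le2m^2$, which contradicts $m\ge13$.
\end{proof}

\section{Waring type results in infinite dimensions}\label{s4}

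We treat $\End_F(V)$ and $B(H)$ in turn, by different methods, and end with some remarks.

\subsection{Endomorphisms of a vector space}
We say that $s\in\End_F(V)$ is \emph{free of rank $\kappa$} if it makes $V$ a free $F[X]$-module of rank $\kappa$. Shitov \cite{Sh} proved that every endomorphism of an infinite-dimensional space is a sum of two free ones (see also \cite{dSP}). We need both ranks to equal $\dim V$, so we include a proof. For a basis indexed by a well-ordered set, the \emph{leading index} of a nonzero vector is the largest index in its support.

\begin{lemma}\label{lfree}
Let $(e_j)_{j\in J}$ be a basis of $V$ with $J$ well-ordered, and let $\sigma\colon J\to J$ be strictly increasing with $\sigma(j)>j$ for all $j$. If $s\in\End_F(V)$ is such that $se_j$ has leading index $\sigma(j)$ for every $j$, then $s$ is free of rank $|J\setminus\sigma(J)|$.
\end{lemma}

\begin{proof}
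Since $\sigma$ is strictly increasing, $s^ke_j$ has leading index $\sigma^k(j)$. Since $J$ is well-ordered, every index can be written uniquely as $\sigma^k(j)$ with $k\ge0$ and $j\notin\sigma(J)$. Each index thus occurs exactly once as the leading index of one of the corresponding vectors $s^ke_j$. These vectors are therefore linearly independent, and they span $V$ by transfinite induction.
\end{proof}

\begin{theorem}\label{tend}
Let $V$ be an infinite-dimensional vector space over any field $F$, let $A=\End_F(V)$, and let $f,g\in F\langle\mathcal X\rangle$ be nonconstant. Then $A=f(A)+g(A)$. In particular, $A=f(A)-f(A)$.
\end{theorem}

\begin{proof}
Let $\kappa=\dim V$. We first show that $f(A)$ contains every free endomorphism $s$ of rank $\kappa$. Order the words of $R=F\langle X_1,\dots,X_\nu\rangle$ by length and then lexicographically, and let $w_0$ be the leading word of $f$. Lemma \ref{lfree}, with $\sigma(w)=w_0w$, shows that left multiplication by $f$ on $R$ is free of nonzero and at most countable rank. On the direct sum $R^{(\kappa)}$ of $\kappa$ copies of $R$ it is thus free of rank $\kappa$. Hence some linear isomorphism $R^{(\kappa)}\to V$ carries it to $s$. If $a_i\in A$ corresponds to left multiplication by $X_i$, then $s=f(a_1,\dots,a_\nu)$. The same applies to $g$.

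Now let $x\in A$ and let $(e_j)_{j\in J}$ be a basis of $V$. Partition $J$ into countably infinite sets, which we call packets. We define sets $J_\alpha$ by transfinite recursion until all packets are used. To form $J_\alpha$, start with one unused packet, and repeatedly adjoin all unused packets that meet the support of $xe_j$ for some index $j$ already included. After countably many rounds we obtain a countably infinite set $J_\alpha$ such that, for $j\in J_\alpha$, the support of $xe_j$ lies in $\bigcup_{\beta\le\alpha}J_\beta$.

Well-order $J$ by giving each $J_\alpha$ the order type of $\mathbb N$ and placing $J_\beta$ before $J_\alpha$ when $\beta<\alpha$. As supports are finite, on each $J_\alpha$ we can define inductively a strictly increasing map $\sigma\colon J_\alpha\to J_\alpha$ that omits infinitely many values and is such that $\sigma(j)$ exceeds $j$ and all indices in the support of $xe_j$. The resulting map $\sigma\colon J\to J$ is strictly increasing and $|J\setminus\sigma(J)|=\kappa$. Define $s\in A$ by $se_j=e_{\sigma(j)}$. By Lemma \ref{lfree}, $x+s$ and $-s$ are free of rank $\kappa$. Hence $x=(x+s)+(-s)\in f(A)+g(A)$.
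\end{proof}

\subsection{Operators on a Hilbert space}
We will assemble operators from infinitely many matrix values of $f$. The next two lemmas make it possible to keep them bounded.

\begin{lemma}\label{lmod}
Let $h\in\mathbb C\langle\mathcal X\rangle$ be homogeneous and nonconstant. Then, for some $n\ge2$, $h(M_n(\mathbb C))$ contains a matrix $\diag(\mu_1,\dots,\mu_n)$ with $|\mu_1|>\dots>|\mu_n|>0$.
\end{lemma}

\begin{proof}
Let $n\ge3$ be a prime so large that $h$ is not an identity of $M_{n-1}(\mathbb C)$. Then $h$ has an invertible value on $M_{n-1}(\mathbb C)$ \cite[Corollary 3.4]{B}. Bordering the arguments with zeros, we obtain a value $y$ on $M_n(\mathbb C)$ for which $0$ is an eigenvalue of algebraic multiplicity one. In particular, $y$ is not scalar. As $n$ is prime, the proof of Lemma \ref{lgen} shows that the characteristic polynomial $\chi=X^n+\chi_1X^{n-1}+\dots+\chi_n$ of $h(\xi)$ is irreducible over $Z$.

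The discriminant and the constant term of $\chi$ are thus nonzero. Hence, on some open ball $\Omega\subseteq M_n(\mathbb C)^\nu$, the eigenvalues of $h$ are given by distinct holomorphic functions $\lambda_1,\dots,\lambda_n$ without zeros. They are the roots of $\chi$ in the field of meromorphic functions on $\Omega$. The equivalence relation $\lambda_i/\lambda_j\in\mathbb C$ is invariant under the Galois group of $\chi$ over $Z$, which is transitive. Its classes therefore have a common size, which is $1$ or $n$.

If the size is $n$, then each $\chi_j$ is a constant multiple of $\lambda_1^j$. So $\chi_{n-1}^n$ is a constant multiple of $\chi_n^{n-1}$ on $\Omega$, and hence everywhere. This fails at the point giving $y$, where $\chi_n=0\ne\chi_{n-1}$. Thus all quotients $\lambda_i/\lambda_j$, $i\ne j$, are nonconstant. By the open mapping theorem, the finitely many closed subsets of $\Omega$ defined by $|\lambda_i|=|\lambda_j|$ are nowhere dense. The value of $h$ at a point outside their union is similar to a matrix of the required form.
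\end{proof}

\begin{lemma}\label{lud}
Let $f\in\mathbb C\langle\mathcal X\rangle$ be nonconstant. There exist $n\ge2$ and constants $r\ge1$, $\Gamma>1$, and $0<\theta<1$ such that, whenever $|z|\ge r$, the set $f(M_n(\mathbb C))$ contains matrices $\diag(z,z_2,\dots,z_n)$ and $\diag(z,z_2',\dots,z_n')$ with
$$\Gamma^{-1}|z|\le|z_j|\le\theta|z|\quad\text{and}\quad\theta^{-1}|z|\le|z_j'|\le\Gamma|z|\qquad(2\le j\le n).$$
Both are values of $f$ at matrices of norm at most $\Gamma|z|$.
\end{lemma}

\begin{proof}
Let $h$ be the homogeneous component of $f$ of top degree $l$, and let $h(a)=\diag(\mu_1,\dots,\mu_n)$ be as in Lemma \ref{lmod}. The matrix $s^{-l}f(sa)$ is a polynomial in $1/s$ with constant term $h(a)$. Since the $\mu_j$ are distinct, there are functions $p(s)\in GL_n(\mathbb C)$ and $\mu_j(s)\in\mathbb C$, holomorphic near $s=\infty$, such that $p(\infty)=1$, $\mu_j(\infty)=\mu_j$, and
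$$f\big(s\,p(s)^{-1}a\,p(s)\big)=\diag\big(s^l\mu_1(s),\dots,s^l\mu_n(s)\big).$$
On a sufficiently small neighborhood of $\infty$, the functions $p(s)^{\pm1}$ and $\mu_j(s)^{\pm1}$ are bounded, and $|\mu_{j+1}(s)|\le\theta|\mu_j(s)|$ for a fixed $\theta<1$. Each function $s^l\mu_j(s)$ has a pole at $\infty$, so on this neighborhood it attains all values of large modulus. We get the first matrix by solving $s^l\mu_1(s)=z$, and the second by solving $s^l\mu_n(s)=z$ and permuting the basis. In both cases $|s|$ is at most a constant multiple of $|z|^{1/l}\le|z|$, which gives the norm estimate.
\end{proof}

\begin{theorem}\label{tH}
Let $H$ be an infinite-dimensional complex Hilbert space, let $A=B(H)$, and let $f,g\in\mathbb C\langle\mathcal X\rangle$ be nonconstant. Then $A=f(A)+g(A)$. In particular, $A=f(A)-f(A)$.
\end{theorem}

\begin{proof}
Let $x\in A$. Dividing $x$, $f$, and $g$ by the same number, we may assume that $\|x\|\le1$. Lemma \ref{lud} remains true when $r$, $\Gamma$, and $\theta<1$ are increased. We thus take the same constants for $f$ and $g$, with $\theta^{-1}r\ge r+1$. Choose $R$ so large that
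$$\Gamma^2(r+1)\le R-3\quad\text{and}\quad\theta(R+1)\le R-3.$$
Using the second matrix of the lemma if $|z|\le\Gamma(r+1)$, and the first one otherwise, we obtain the following.
\begin{itemize}
\item[$(*)$] If $r\le|z|\le R+1$, then each of $f$ and $g$ has a value $\diag(z,z_2,\dots,z_n)$ with $r+1\le|z_j|\le R-3$ for $j\ge2$, attained at matrices of norm at most $\Gamma(R+1)$.
\end{itemize}
The size $n$ may be different for $f$ and for $g$.

We claim that there are an orthogonal decomposition $H=H_0\oplus H_1\oplus H_2$ and normal operators
$$a=a_0\oplus a_1\oplus a_2\in f(A),\qquad b=b_0\oplus b_1\oplus b_2\in g(A)$$
with two properties. First, $a_j+b_j$ is the compression $x_j$ of $x$ to $H_j$. Second, the spectra of $a_0,b_0$ lie in the disc $|z|\le R-2$, those of $a_1,b_2$ in $|z+R|\le1$, and those of $a_2,b_1$ in $|z-R|\le1$. The spaces $H_1$ and $H_2$ are allowed to be zero.

The claim implies the theorem. Indeed, $x=(a+u)+(b+v)$, where $u$ is strictly upper and $v$ is strictly lower block triangular. By Rosenblum's theorem \cite{Ros}, a block triangular operator whose diagonal blocks have pairwise disjoint spectra is similar to its block diagonal part. Hence $a+u\in f(A)$ and $b+v\in g(A)$.

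We first prove the claim for separable $H$. Choose inductively unit vectors $e_1,e_2,\dots$ such that $e_k$ is orthogonal to $e_i$, $xe_i$, and $x^*e_i$ for all $i<k$, and let $H_0$ be their closed span. Then $x_0e_k=c_ke_k$ with $|c_k|\le1$. Let $y$ be the compression of $x$ to $H_0^\perp$. Choose finite-dimensional subspaces $\{0\}=L_0\subseteq L_1\subseteq\cdots$ with dense union in $H_0^\perp$ such that $yL_k+y^*L_k\subseteq L_{k+1}$. Then $y$ is block tridiagonal with respect to the spaces $L_k\ominus L_{k-1}$. Let $H_1$ and $H_2$ be the orthogonal sums of these spaces over odd and even $k$, respectively. For $j=1,2$, the operator $x_j$ is an orthogonal sum of operators on finite-dimensional spaces. Therefore each of
$$a_j=(-1)^jR+{\rm Re}\,x_j,\qquad b_j=-(-1)^jR+i\,{\rm Im}\,x_j$$
has an orthonormal basis of eigenvectors, and the spectra are as claimed.

Let $\mathcal E$ be the orthonormal basis of $H$ formed by the $e_k$ and eigenbases of $a_1$ and $a_2$. Define $\mathcal F$ in the same way from $b_1$ and $b_2$. We will set $a_0e_k=\alpha_ke_k$ and $b_0e_k=\beta_ke_k$, where
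\begin{equation}\label{eab}
\alpha_k+\beta_k=c_k\quad\text{and}\quad r\le|\alpha_k|,|\beta_k|\le R-2.
\end{equation}
We choose these scalars recursively, and at the same time divide each of $\mathcal E$ and $\mathcal F$ into finite groups. List the disjoint union of $\mathcal E$ and $\mathcal F$ in a sequence. At each stage, only finitely many pairs $(\alpha_k,\beta_k)$ have been defined, and they include those for which a copy of $e_k$ has been put in a group.

Take the first vector in the list that is not yet in a group. If it is a copy of some $e_k$ whose pair is undefined, set $\alpha_k=r+1$ and $\beta_k=c_k-\alpha_k$. Suppose that the vector comes from $\mathcal E$. Its eigenvalue $z$ for $a$ is now defined, and $r\le|z|\le R+1$. Take a value $\diag(z,z_2,\dots,z_n)$ of $f$ from $(*)$, and distinct indices $k_2,\dots,k_n$ whose pairs are undefined. Set $\alpha_{k_j}=z_j$ and $\beta_{k_j}=c_{k_j}-z_j$, and let our vector and $e_{k_2},\dots,e_{k_n}$ form a group in $\mathcal E$. If the vector comes from $\mathcal F$, proceed in the same way with $g$ and $b$, interchanging the roles of $\alpha$ and $\beta$. All these choices satisfy \eqref{eab}.

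Every vector in the list eventually belongs to a group. Thus $a$ is an orthogonal sum of values of $f$ at matrices of norm at most $\Gamma(R+1)$. The orthogonal sums of these arguments are bounded operators, so $a\in f(A)$. Likewise $b\in g(A)$.

Finally, an arbitrary $H$ is an orthogonal sum of separable infinite-dimensional subspaces that reduce $x$. The constants $R$ and $\Gamma$ are the same for all of them, so the claim follows by taking orthogonal sums.
\end{proof}

\begin{example}
Let $A$ be one of the algebras in Theorems \ref{tend} and \ref{tH}, and let $x\in A$ be the direct sum of a nonzero nilpotent $2\times2$ matrix and an identity operator. If $x=\lambda y^2$, then $y$ commutes with $x$ and so preserves the two-dimensional space $\ker x^2$. It is nilpotent there, whence $x=\lambda y^2$ vanishes on this space, which is false. Thus one value of $X^2$ does not suffice, and $W_A=2$.
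\end{example}

\subsection{Concluding remarks}
Question 3.25 of \cite{B} asks for the least numbers that can replace $7788$, $1958$, $3916$, $4$, and $9$ in Corollaries 3.13, 3.15, 3.17, 3.19, and 3.20 of that paper. They are
$$3,\quad1,\quad1,\quad2,\quad4.$$
The first comes from Corollary \ref{ccomm} and Theorem \ref{tlow}\,(b), and the next two from Theorems \ref{tend} and \ref{tH}. The fourth is due to Bre\v sar and \v Semrl \cite{BS1} over $\mathbb C$, and also follows from part (a) of Theorems \ref{t2} and \ref{tlow}. The fifth comes from Corollary \ref{cW} and Theorem \ref{tlow}\,(a), since the hypothesis on cyclic equivalence in \cite[Corollary 3.20]{B} amounts to the existence of a value with nonzero trace.

For arbitrary $B$, we have found the optimal constant only over algebraically closed fields of characteristic $0$. Over other fields of characteristic $0$, Theorems \ref{t1} and \ref{tlow}\,(c) place it between $4$ and $7$.

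\begin{question}
Under the assumptions of Theorem \ref{t1}, is every commutator in $A$ a sum of four elements from $f(A)-f(A)$?
\end{question}

\end{document}
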